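\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lacunas of symmetric rational functions\\ and the Scott--Sokal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coefficients of $Q^{-\beta}$, where $Q$ is a symmetric multilinear polynomial in $d$ variables and $Q(x,\dots,x)$ has a unique minimal root, of any multiplicity $k\ge2$. On an explicit cone of directions we obtain uniform asymptotics whose sign is that of $1/\Gamma(\beta-(d-k)/2)$. When this factor vanishes, the exponential growth rate drops. The drop, known for quadratic cone points, therefore occurs at singularities of every multiplicity, and it occurs at the threshold $\beta=(d-k)/2$ of the Scott--Sokal positivity conjecture. We do not prove that conjecture, but we obtain its asymptotic form in this cone. We also find the diagonal asymptotics after the drop for the critical Gillis--Reznick--Zeilberger function in every even dimension. The contributing saddles have multiplicity $d-1$, which extends a value previously computed for $d=4$.
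\end{abstract}

\section{Introduction}

Let $\M_d$ be the space of real symmetric polynomials in $d\ge2$ variables of degree at most one in each variable. It is spanned by the elementary symmetric polynomials $e_0,\dots,e_d$. For $Q\in\M_d$ with $Q(0)=1$, and for $\beta>0$, write
\[
Q(x)^{-\beta}=\sum_{m\in\N^d}a_mx^m,\qquad \delta_n=a_{n,\dots,n}.
\]
The polynomial $Q$ is determined by its \emph{codiagonal} $q(x)=Q(x,\dots,x)$. We regard $q$ as having $d$ roots, of which $d-\deg q$ are at infinity, and call a root \emph{minimal} if it has least modulus.

Two questions about the array $\{a_m\}$ have been pursued largely separately. One asks for which $\beta$ it is nonnegative. The other asks when it grows more slowly than the domain of convergence predicts. We show that at a multiple minimal root both questions involve the same number, and we treat them together by analytic combinatorics in several variables (ACSV).

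\subsection{Previously studied instances}

The first family is $e_k(1-x_1,\dots,1-x_d)$, whose codiagonal has a single finite root, of multiplicity $k$. Szeg\H{o} \cite{Sz} proved that for $k=d-1$ its power $-\beta$ has nonnegative coefficients when $\beta\ge1/2$. Scott and Sokal \cite{SS} settled the case $k=2$. They conjectured that for all $2\le k\le d$ nonnegativity holds exactly when
\begin{equation}\label{eq:SS}
\beta\ge(d-k)/2 .
\end{equation}
Kozhasov, Micha{\l}ek and Sturmfels \cite{KMS} proved that \eqref{eq:SS} is necessary and that all large $\beta$ suffice. Wei \cite{Wei} has since shown that $\beta\ge4096d^2$ suffices, for every hyperbolic polynomial.

The second family is $1-e_1+ce_d$, introduced by Gillis, Reznick and Zeilberger \cite{GRZ} and abbreviated GRZ; see also \cite{SZ}. At the critical value $c_*=(d-1)^{d-1}$ its codiagonal has a double minimal root at $1/(d-1)$.

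\subsection{Previous results on the exponential drop}

Baryshnikov, Melczer, Pemantle and Straub \cite{BMPS} used the Grace--Walsh--Szeg\H{o} theorem to locate minimal points for $Q\in\M_d$. They derived diagonal asymptotics for $\M_3$ and for the GRZ family. They also found that for even $d\ge4$ the growth rate of the GRZ diagonal drops at $c=c_*$.

The explanation is a lacuna, in the sense of hyperbolic PDE \cite{ABG}. Asymptotics at a quadratic cone point were computed by Baryshnikov and Pemantle \cite{BP}, and in even dimension the whole expansion can vanish. Baryshnikov, Melczer and Pemantle \cite{BMP} proved by a homological argument that the loss is then exponential, for integer powers of the denominator. For the critical GRZ function with $d=4$, they combined topology with computer algebra to show that the next pair of saddles contributes with multiplicity~$3$.

These results concern isolated quadratic singularities. A root of $q$ of multiplicity $k\ge3$ gives a point of multiplicity $k$ on a singular locus of positive dimension. To our knowledge no drop has been established there, and the rate after the GRZ drop has not been determined for $d>4$.

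\subsection{Present results}

Suppose that $q$ has a unique minimal root $\alpha$, of multiplicity $k\ge2$. Then $\alpha$ is real, and $q(x)=(1-x/\alpha)^k\tilde q(x)$ with $\tilde q(\alpha)>0$. Put
\[
D=d-k+2,\qquad \gamma=\beta-\frac{d-k}2,\qquad \kappa=\tilde q(\alpha)\Big/\binom dk .
\]
Split each index as $m=(s,r)\in\N^{k-2}\times\N^D$, and let $|s|$ and $|r|$ be the sums of the coordinates. With $(\beta)_j$ the rising factorial, define
\[
b_s=\prod_{i=1}^{k-2}\frac{(\beta)_{s_i}}{s_i!},\qquad
E(y)=\frac{(y_1+\dots+y_D)^2}{D-1}-(y_1^2+\dots+y_D^2).
\]
The set $\Lambda=\{y\in\R^D:\sum y_i=1,\ E(y)>0\}$ is an open ball in the hyperplane $\sum y_i=1$. It is centered on the diagonal and lies in the open positive orthant.

\begin{theorem}[sign and drop at a multiple root]\label{th:main}
Let $Q$ be as above, let $\beta>0$, and let $K\subset\Lambda$ be compact. There is an $\ee>0$ such that the following hold uniformly as $|r|\to\infty$ with $r/|r|\in K$ and $|s|\le\ee|r|$.
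\begin{enumerate}
\item[(i)] We have
\[
\alpha^{|s|+|r|}a_{s,r}=
\frac{b_s\,\bigl(E(r)/2\bigr)^{\gamma-1}}{\kappa^{\beta}\,(2\pi)^{(d-k)/2}\sqrt{D-1}\;\Gamma(\beta)}
\left(\frac1{\Gamma(\gamma)}+O\Bigl(\frac{1+|s|}{|r|}\Bigr)\right).
\]
\item[(ii)] If $\gamma\in\{0,-1,-2,\dots\}$, then $\alpha^{|s|+|r|}a_{s,r}=O(e^{-\ee|r|})$.
\end{enumerate}
\end{theorem}

When $K$ has interior, the admissible directions fill a cone with interior in $\R^d$. For $k=2$ this cone may be chosen to contain the diagonal. For $k\ge3$ it adjoins the face $s=0$. After decreasing $\ee$, the main term in (i) dominates whenever it is nonzero, and we obtain the following.

\begin{corollary}\label{cor:main}
In the cone of Theorem~\ref{th:main}, with $\ee$ small enough:
\begin{enumerate}
\item[(a)] The growth rate drops below $|\alpha|^{-|m|}$ if and only if $(d-k)/2-\beta$ is a nonnegative integer. For the rational function $1/Q$, this means that $d-k$ is positive and even.
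\item[(b)] If $\alpha>0$, all but finitely many coefficients are positive when $\beta>(d-k)/2$. All but finitely many are negative when $(d-k)/2-1<\beta<(d-k)/2$.
\end{enumerate}
\end{corollary}

Thus the bound \eqref{eq:SS} is where the sign changes for the last time in this cone, for every $Q$ with such a root, and the bound itself is a lacuna. For example, in five variables the coefficients of $1/e_3(1-x)$ decay exponentially in all nonnegative directions near $(0,1,1,1,1)$.

For $k=2$, part (i) is the cone point formula of \cite{BP}, and part (ii) with integer $\beta$ is the phenomenon of \cite{BMP}. The main theorem of \cite{BMP} is stated for a singular point that is the only zero on its torus. That hypothesis fails in $\M_d$, by Lemma~\ref{lem:zeros} below, so we deal with the other zeros directly. Our proof uses no homology. The drop comes from a parity argument of the kind familiar from Hadamard's finite part integrals. The passage from general $k$ to $k=2$ uses the fact that a double root survives when $k-2$ variables are given arbitrary values.

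\subsection{Growth after the drop and further results}

In this subsection $\beta=1$. For a finite simple root $\alpha$ of $q$, set
\begin{equation}\label{eq:M}
h(\alpha)=1-\frac{\alpha q''(\alpha)}{(d-1)q'(\alpha)},\qquad
M_n(\alpha)=\frac{\sqrt d\;\alpha^{-dn}}{-\alpha q'(\alpha)\,\bigl(2\pi n\,h(\alpha)\bigr)^{(d-1)/2}},
\end{equation}
using the principal branch of the power. This is the usual contribution of the smooth point $\alpha\one$, where $\one=(1,\dots,1)$. We first record that the smooth point analysis of \cite{BMPS} extends to all dimensions.

\begin{theorem}[simple roots]\label{th:simple}
Suppose that the minimal roots of $q$ are simple and that at least one of the $d$ roots is not minimal. Then $\Re h(\alpha)>0$ at each minimal root, and
\[
\delta_n=\sum_{\alpha\ \mathrm{minimal}}M_n(\alpha)\bigl(1+O(1/n)\bigr).
\]
\end{theorem}

After a drop, minimal points no longer determine the asymptotics, and the next saddles may occur with multiplicity. For the GRZ function we find these multiplicities in every even dimension.

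\begin{theorem}[after the drop]\label{th:GRZ}
Let $d\ge4$ be even and let $Q=1-e_1+c_*e_d$. Among the roots of $q$ other than $1/(d-1)$, exactly two have least modulus, a conjugate pair $\zeta,\bar\zeta$. Moreover
\[
\delta_n=-(d-1)\bigl(M_n(\zeta)+M_n(\bar\zeta)\bigr)+O\bigl(|\zeta|^{-dn}n^{-(d+1)/2}\bigr).
\]
\end{theorem}

For $d=4$ we have $\zeta=(-1+i\sqrt2)/3$ and $\zeta^{-4}=-7-4i\sqrt2$. This recovers the growth rate $9$ and the multiplicity $3$ of \cite{BMP}.

We emphasize what is not proved. The sufficiency of \eqref{eq:SS} for \emph{all} coefficients remains open. Theorem~\ref{th:main} says nothing outside its cone, and in particular nothing about the diagonal when $k\ge3$.

Section~\ref{sec:ACSV} describes the zeros of $Q$ on the minimal polydisk and proves Theorem~\ref{th:simple}. Section~\ref{sec:GRZ} proves Theorem~\ref{th:GRZ}, using Theorem~\ref{th:main}(ii). Theorem~\ref{th:main} is proved independently in Section~\ref{sec:lacuna}.

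\section{ACSV}\label{sec:ACSV}

We use the Grace--Walsh--Szeg\H{o} theorem \cite[Theorem 3.4.1b]{RS} in the following form. If $f$ is a symmetric multilinear polynomial with complex coefficients and $C$ is a disk or half-plane, then each value of $f$ on $C^d$ is attained at a diagonal point of $C^d$. As observed in \cite{BMPS}, if every root of $q$ has modulus at least $1$, then $Q$ has no zero in the open unit polydisk. We need to know the zeros on its boundary.

\begin{lemma}[zeros on the closed polydisk]\label{lem:zeros}
Suppose that every root of $q$ has modulus at least $1$, and let $x$ lie in the closed unit polydisk.
\begin{enumerate}
\item[(a)] Suppose that $1$ is the only root on the unit circle and that it has multiplicity $k$. Then $Q(x)=0$ if and only if at least $d-k+1$ coordinates of $x$ equal $1$.
\item[(b)] Suppose that the roots on the unit circle are simple and that some root lies off the circle. Then $Q(x)=0$ only if $x=\alpha\one$ for a root $\alpha$.
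\end{enumerate}
\end{lemma}

\begin{proof}
We allow complex coefficients. The map $v=x/(1-x)$ sends the closed unit disk, minus the point $1$, onto the half-plane $\Re v\ge-1/2$. Write $Q(x)=\tilde Q(v)\prod_i(1-x_i)$. Then $\tilde Q$ is symmetric and multilinear, with codiagonal
\[
g(v)=(1+v)^dq\bigl(v/(1+v)\bigr).
\]
The roots of $g$ are the images of the roots of $q$ other than $1$. Setting $x_i=1$ in $Q$ extracts the coefficient of $v_i$ in $\tilde Q$.

Suppose that exactly $j<d$ coordinates of $x$ equal $1$. Up to a nonzero factor, $Q(x)$ is then the value at the remaining $v_i$ of the symmetric multilinear polynomial with codiagonal $g^{(j)}$. Hence $Q(x)\ne0$ if $g^{(j)}$ has no zero in $\Re v\ge-1/2$.

In case (a), $g$ has degree $d-k$ and its roots lie in $\Re v<-1/2$. By the Gauss--Lucas theorem, $Q(x)\ne0$ when $j\le d-k$. When $j>d-k$ we have $g^{(j)}\equiv0$ and $Q(x)=0$.

In case (b), a zero $x$ has a coordinate on the unit circle. After a rotation we may assume that this coordinate is $1$, so $j\ge1$. The degree of $g$ is at least $d-1$. A zero of $g'$ is either a multiple root of $g$ or a convex combination of all the roots of $g$ with positive weights. In both cases it lies in $\Re v<-1/2$. The same then holds for the zeros of $g^{(j)}$ when $1\le j<d$. Therefore all $d$ coordinates equal $1$.
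\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
By Lemma~\ref{lem:zeros}(b) and rescaling, the only zeros of $Q$ on the closed minimal polydisk are the points $\alpha\one$ with $\alpha$ minimal. Fix one of them and expand $Q=\sum_lc_le_l(\one-x/\alpha)$. Then
\[
c_0=0,\qquad c_1=-\alpha q'(\alpha)/d,\qquad c_2=\alpha^2q''(\alpha)/(d(d-1)).
\]
Put $x_i=\alpha e^{-\tau-i\theta_i}$ with $\sum\theta_i=0$. This gives
\[
Q=c_1\bigl(d\tau+\tfrac12h(\alpha)|\theta|^2\bigr)+O(|\tau|^2+|\theta|^3).
\]
If $\alpha_2,\dots,\alpha_d$ are the other roots, then
\[
h(\alpha)=\frac1{d-1}\sum_{j=2}^d\frac{\alpha_j+\alpha}{\alpha_j-\alpha},
\]
where a root at infinity contributes the term $1$. Each term has nonnegative real part, and a nonminimal root gives a term with positive real part. Thus $\alpha\one$ is a nondegenerate smooth critical point for the diagonal direction.

When the closed minimal polydisk contains finitely many zeros and all are of this type, the smooth point formula \cite[Section 9.2]{PW} expresses $\delta_n$ as the sum of their Gaussian contributions, each with relative error $O(1/n)$. The torus $\sum\theta_i=0$ has volume $(2\pi)^{d-1}\sqrt d$, so the contribution of $\alpha\one$ is
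\[
\frac{\alpha^{-dn}}{c_1(2\pi)^{d-1}\sqrt d}\int_{\R^{d-1}}e^{-nh(\alpha)|\theta|^2/2}\,d\theta=M_n(\alpha).\qedhere
\]
\end{proof}

\section{The critical Gillis--Reznick--Zeilberger function}\label{sec:GRZ}

Throughout this section $d\ge4$ is even, $\omega=e^{2\pi i/d}$, and $\mu=(d-3)/2$. Put $x=\xi/(d-1)$. The equation $q(x)=0$ becomes $\psi(\xi)=1$, where
\[
\psi(\xi)=\frac{d-1+\xi^d}{d\,\xi}.
\]

\subsection{The roots of the codiagonal}

\begin{lemma}\label{lem:roots}
The equation $\psi(\xi)=1$ has a double root at $1$, and its other roots satisfy $|\xi|>1$. Exactly two of these have least modulus, namely $\xi_1$ and $\bar\xi_1$ with $\theta_1:=\arg\xi_1\in(2\pi/d,3\pi/d)$. As $\sigma$ increases from $0$ to $1$, the argument of $\psi(\sigma\xi_1)$ increases strictly from $-\theta_1$ to $0$. When this argument equals $-2\pi/d$, we have $|\psi(\sigma\xi_1)|<1$.
\end{lemma}

\begin{proof}
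We have $\xi^d-d\xi+d-1=(\xi-1)^2\sum_{j=0}^{d-2}(d-1-j)\xi^j$. By the Enestr\"om--Kakeya theorem, the roots of the last factor have modulus at least $(d-1)/(d-2)$. None of them is positive.

Write $\xi=\rho e^{i\theta}$. The equation $|\xi|^d=|d\xi-d+1|$ reads
\[
2d(d-1)\cos\theta=d^2\rho+(d-1)^2/\rho-\rho^{2d-1}.
\]
At $\rho=1$ the right side equals $2d(d-1)$ and has derivative zero. It is strictly concave for $\rho>1$. The equation therefore defines a continuous increasing function $\rho(\theta)>1$ on $(0,\pi]$, and the roots are ordered by $|\theta|$. On this curve, $d\theta-\arg(d\xi-d+1)$ passes through $2\pi$ between $\theta=2\pi/d$ and $\theta=3\pi/d$. Hence there is a root in that range.

Next we show that
\begin{equation}\label{eq:claim}
0<\arg\xi\le2\pi/d\ \text{ and }\ \psi(\xi)>0\quad\Longrightarrow\quad\psi(\xi)<1 .
\end{equation}
Take imaginary parts in $\xi^d-d\psi\xi+d-1=0$, before and after multiplying by $e^{-id\theta}$. This gives
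\[
\rho^{d-1}\sin d\theta=d\psi\sin\theta,\qquad d\psi\rho\sin(d-1)\theta=(d-1)\sin d\theta .
\]
The first equation forces $d\theta<\pi$. Since $\sin t/t$ decreases on $(0,\pi)$, the two equations give $\psi<\rho^{d-1}$ and $\psi\rho<1$. Thus $\psi^d<1$, proving \eqref{eq:claim}. In particular no root has $0<\theta\le2\pi/d$, and this locates $\xi_1$.

The number $\xi_1^d$ lies in the upper half-plane. So the argument of $d-1+\sigma^d\xi_1^d$ increases strictly from $0$ to $\arg(d\xi_1)=\theta_1$, which gives the stated monotonicity. When $\arg\psi(\sigma\xi_1)=-2\pi/d$, the number $\psi(\omega^{-1}\sigma\xi_1)=\omega\psi(\sigma\xi_1)$ is positive. By \eqref{eq:claim} it is less than $1$.
\end{proof}

\subsection{A hypergeometric connection formula}

Let
\[
H(z)=\sum_{j\ge0}\frac{(dj)!}{j!^d}\Bigl(\frac z{d^d}\Bigr)^j
={}_{d-1}F_{d-2}\Bigl(\tfrac1d,\dots,\tfrac{d-1}d;1,\dots,1;z\Bigr),\qquad
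\Pi(\psi)=\psi^{-1}H(\psi^{-d}).
\]
We recall standard facts about the hypergeometric equation \cite{BH}. Its singular points are $0$, $1$ and $\infty$. The exponents at infinity are $1/d,\dots,(d-1)/d$. Since $\mu\notin\Z$, every solution near $z=1$ is the sum of a holomorphic function and a constant multiple of one fixed solution $(1-z)^\mu(1+\cdots)$. Consequently $\Pi$ continues along every path in $\C$ that avoids the $d$th roots of unity. Stirling's formula identifies the singular part of the principal branch of $H$ as
\begin{equation}\label{eq:Hsing}
\sqrt d\,(2\pi)^{(1-d)/2}\,\Gamma(-\mu)\,(1-z)^\mu\bigl(1+O(1-z)\bigr).
\end{equation}

Let $S_j$ be the sector $2\pi j/d<\arg\psi<2\pi(j+1)/d$. Let $\Pi_j$ be the continuation to the unit disk of the principal branch of $\Pi$ on $S_j$. The following Barnes integral computation is of the kind used for the quintic in \cite{CdGP}.

\begin{lemma}\label{lem:connection}
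The function $\Pi_{-2}+(d-1)\Pi_{-1}$ extends holomorphically to $\psi=1$.
\end{lemma}

\begin{proof}
For $|\arg(-z)|<\pi$ we have
\[
H(z)=\frac1{2\pi i}\int_{\Re p=-1/(2d)}\frac{\Gamma(1+dp)\Gamma(-p)}{\Gamma(1+p)^{d-1}}\Bigl(\frac{-z}{d^d}\Bigr)^p\,dp .
\]
For $\psi\in S_0$ with $|\psi|<1$, close the contour to the left and use $(-z)^{-l/d}=\psi^le^{-i\pi l/d}$. The residues at $p=-l/d$ and the reflection formula give
\[
\Pi_0(\psi)=\pi^{1-d}\sum_{l\ge1}(-1)^{l-1}g_l\,\sin^{d-1}\!\Bigl(\frac{\pi l}d\Bigr)e^{-i\pi l/d}\psi^{l-1},
\qquad g_l=\frac{d^{l-1}\Gamma(l/d)^d}{\Gamma(l)} .
\]
Now write the sine in exponential form and use $\Pi_j(\psi)=\omega^{-j}\Pi_0(\omega^{-j}\psi)$. The result is
\[
[\psi^{l-1}]\,\Pi_j=-(2\pi i)^{1-d}\,g_l\,\omega^{-(j+1)l}(1-\omega^{-l})^{d-1}.
\]
Here $g_l\sim Cl^{-\mu-1}$ with $C>0$. By Darboux's method \cite[Chapter VI]{FS}, the coefficient of the singular solution at $\psi=1$ is a fixed multiple of the mean of the periodic factor $\omega^{-(j+1)l}(1-\omega^{-l})^{d-1}$. That mean is $1$ for $j=-1$ and $-(d-1)$ for $j=-2$.
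\end{proof}

\subsection{Proof of Theorem~\ref{th:GRZ}}

Expanding $1/Q=\sum_je_1^j/(1+c_*e_d)^{j+1}$ and keeping the diagonal terms gives
\[
\Delta(T):=\sum_n\frac{\delta_n}{(d-1)^{dn}}T^n=\frac{d-1}{d\,\xi}\,\Pi(\psi(\xi)),\qquad T=\xi^d .
\]
The singularities of any continuation of $\Delta$ in $\C\setminus\{0\}$ are therefore among the $d$th powers of the roots of $\psi(\xi)=1$. By Lemma~\ref{lem:roots}, Theorem~\ref{th:main}(ii) applies with $k=2$. It shows that $\Delta$ has radius of convergence greater than $1$. Hence $\Delta$ is holomorphic for $|T|<|T_1|$, where $T_1=\xi_1^d$. It continues to a slightly larger disk slit radially at the two distinct points $T_1$ and $\bar T_1$.

Follow the segment $\xi=\sigma\xi_1$. By Lemma~\ref{lem:roots}, the point $\psi(\xi)$ comes from infinity in $S_{-2}$, enters $S_{-1}$ inside the unit disk, and then tends to $1$ within $S_{-1}$. The branch reached is the continuation of $\Pi_{-2}$. By Lemma~\ref{lem:connection}, its singular part is $-(d-1)$ times that of the principal branch.

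Put $\zeta=\xi_1/(d-1)$. Near $T_1$ we have
\[
1-\psi^{-d}=(\zeta^{-1}-d+1)(1-T/T_1)\bigl(1+O(T-T_1)\bigr),
\]
and $\zeta^{-1}-d+1$ is not real. By \eqref{eq:Hsing} and singularity analysis, $T_1$ contributes
\[
-(d-1)\,\frac{(\zeta^{-1}-d+1)^{\mu}}{\sqrt d\,\zeta\,(2\pi n)^{(d-1)/2}}\,\zeta^{-dn}\bigl(1+O(1/n)\bigr)
\]
to $\delta_n$. Since $q(\zeta)=0$, we have $-\zeta q'(\zeta)=d(1-(d-1)\zeta)$ and $1/h(\zeta)=\zeta^{-1}-d+1$. The contribution is therefore $-(d-1)M_n(\zeta)(1+O(1/n))$. The point $\bar T_1$ contributes the complex conjugate. \qed

\section{Lacuna computations}\label{sec:lacuna}

We now prove Theorem~\ref{th:main}. After rescaling we may assume that $\alpha=1$. Call the first $k-2$ variables $u_i$, and write the last $D$ as $e^{-z_i}$. Put $v_i=u_i/(1-u_i)$, $N=|r|$ and $y=r/N$. From now on $\one$ has $D$ coordinates.

It is convenient to allow complex $\beta$ with $\Re\beta>0$. Until the last paragraph of the proof we assume that
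\begin{equation}\label{eq:nonres}
1-2\gamma\notin2\Z .
\end{equation}
All estimates are locally uniform in such $\beta$. Each choice made below remains valid for nearby $y$, so by compactness the estimates are also uniform for $y\in K$.

\subsection{The local integral}

We have $Q=\sum_{l\ge k}c_le_l(1-x_1,\dots,1-x_d)$ with $c_k=\kappa$. Since $Q$ is affine in each $u_i$,
\[
Q(u,e^{-z})=\prod_i(1-u_i)\sum_{J\subseteq\{1,\dots,k-2\}}v^JP_J(z).
\]
Here $v^J=\prod_{i\in J}v_i$, and $P_J$ is obtained from $Q$ by setting $u_i=1$ for $i\in J$ and $u_i=0$ otherwise. The function $P_J$ vanishes at $z=0$ to order at least $2+|J|$, and $P_\emptyset=\kappa e_2(z)+O(|z|^3)$. Therefore
\[
\Phi(\rho,w,Z)=\sum_Jw^J\rho^{-2-|J|}P_J(\rho Z)
\]
is entire. It satisfies $\Phi(0,0,Z)=\kappa e_2(Z)$ and
\begin{equation}\label{eq:Phi}
Q(u,e^{-\rho Z})=\rho^2\,\Phi(\rho,\rho v,Z)\prod_i(1-u_i),\qquad \Phi(-\rho,-w,-Z)=\Phi(\rho,w,Z).
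\end{equation}

Let $Y=y^\perp\subset\R^D$. Write real vectors as $\vartheta=t\one+\theta$ with $\theta\in Y$, and normalize the measure on $Y$ by $d\vartheta=dt\,d\theta$. Let $S$ be the matrix with $e_2(Z)=\frac12Z^TSZ$. It has signature $(1,D-1)$, and $E(y)=y^TS^{-1}y>0$. Hence $e_2$ is negative definite on $Y$.

We may therefore choose $M$ large, and then $R$ small, so that $\Re\Phi(\rho,w,Z)>0$ whenever $|\rho|,|w_i|\le2R$ and $Z$ has one of the forms
\begin{equation}\label{eq:regions}
Z=\one+i\theta\quad(\theta\in Y,\ |\theta|\le M),\qquad
Z=\lambda\one+i\phi\quad(\phi\in Y,\ |\phi|=1,\ \lambda\in\C,\ |\lambda|\le2/M).
\end{equation}
For $\Re\tau>0$ and $u$ small, define the holomorphic function
\[
G(\tau,u)=\int_{\theta\in Y,\ |\theta|\le R}Q(u,e^{-\tau\one-i\theta})^{-\beta}\,d\theta .
\]

\begin{lemma}\label{lem:local}
There are bounded holomorphic functions $A(\tau,w)$ on $\{|\tau|,|w_i|<R/M\}$ and $B(\tau,v)$ on $\{|\tau|<R/M,\ |v_i|<1\}$ such that
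\[
G(\tau,u)=\bigl(\tau^{1-2\gamma}A(\tau,\tau v)+B(\tau,v)\bigr)\prod_i(1-u_i)^{-\beta}.
\]
Moreover
\begin{equation}\label{eq:A0}
A(0,0)=\frac{(2\pi)^{(D-1)/2}\,(2E(y))^{\gamma-1/2}}{\kappa^\beta\sqrt{(D-1)E(y)}}\cdot\frac{\Gamma(\gamma-1/2)}{\Gamma(\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat real $\tau\in(0,R/M)$. Remove the factor $\prod(1-u_i)^{-\beta}$, and note that $D-1-2\beta=1-2\gamma$. By \eqref{eq:Phi}, the region $|\theta|\le M\tau$ contributes
\[
\tau^{1-2\gamma}\int_{|\theta|\le M}\Phi(\tau,\tau v,\one+i\theta)^{-\beta}\,d\theta ,
\]
which has the required form.

In polar coordinates, the rest of the ball contributes
\[
\int_{M\tau}^R\rho^{-2\gamma}\,\Psi(\rho,\rho v,\tau/\rho)\,d\rho,\qquad
\Psi(\rho,w,\lambda)=\int_{|\phi|=1}\Phi(\rho,w,\lambda\one+i\phi)^{-\beta}\,d\phi .
\]
Expand $\Psi=\sum_{a,b\ge0}\Psi_{ab}(\rho,w)\lambda^b$, where $\Psi_{ab}$ is a homogeneous polynomial of degree $a$. Cauchy's estimates give $|\Psi_{ab}|\le C2^{-a}(M/2)^b$ for $|\rho|,|w_i|\le R$.

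The symmetry in \eqref{eq:Phi}, together with $\phi\mapsto-\phi$, shows that $\Psi(-\rho,-w,-\lambda)=\Psi(\rho,w,\lambda)$. So \emph{only terms with $a-b$ even occur}. Termwise integration gives
\[
\sum_{a-b\ \mathrm{even}}
\frac{R^{1-2\gamma}\,\Psi_{ab}(R,Rv)\,(\tau/R)^b-(M\tau)^{1-2\gamma}\,\Psi_{ab}(M\tau,M\tau v)\,M^{-b}}{1-2\gamma+a-b}.
\]
By \eqref{eq:nonres} the denominators are bounded away from zero. Both series converge uniformly on the stated domains. The first defines $B$, and the second completes the definition of $A$.

The number $A(0,0)$ is holomorphic in $\beta$ subject to \eqref{eq:nonres}. For $\Re\gamma>1/2$ the formulas above identify it with
\[
\int_Y\bigl(\kappa\,e_2(\one+i\theta)\bigr)^{-\beta}\,d\theta .
\]
On the real hyperplane $y\cdot Z=1$, the form $e_2$ is concave. Its maximum is $1/(2E(y))$, attained at $Z_0=S^{-1}y/E(y)$. We may thus shift the contour from $\one+iY$ to $Z_0+iY$, on which $e_2=\frac1{2E(y)}-\frac12\theta^TS\theta$. With our normalization of $d\theta$, the determinant of $-S$ on $Y$ is $(D-1)E(y)$. A beta integral now gives \eqref{eq:A0}, and analytic continuation extends it to all $\beta$ under consideration.
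\end{proof}

\subsection{Deforming the torus}

Put $\tau_1=R/(2M)$. Write $G_s(\tau)=[u^s]G(\tau,u)$, continued by Lemma~\ref{lem:local} to the disk $|\tau|<R/M$ slit along the negative axis. The next lemma uses a deformation by real vector fields, as in \cite{ABG,BP}.

\begin{lemma}\label{lem:deform}
There are $\tau_0\in(0,\tau_1)$ and $C>1$ such that
\[
a_{s,r}=\frac1{(2\pi)^{D-1}}\cdot\frac1{2\pi i}\int_{\mathcal C}e^{N\tau}G_s(\tau)\,d\tau+O\bigl(C^{|s|}e^{-\tau_0N}\bigr),
\]
where $\mathcal C$ runs from $-\tau_0-i\tau_1$ to $-\tau_0+i\tau_1$ in the slit disk.
\end{lemma}

\begin{proof}
Let $P=P_\emptyset$, let $\mathbb T=(\R/2\pi\Z)^D$, and let $\mathbf f_1,\dots,\mathbf f_D$ be the coordinate vectors. For $\sigma>0$, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
a_{s,r}=[u^s]\,\frac1{(2\pi i)^D}\int_{\sigma\one+i\mathbb T}e^{r\cdot z}Q(u,e^{-z})^{-\beta}\,dz .
\end{equation}
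By Lemma~\ref{lem:zeros}(a), $P(i\vartheta)$ vanishes exactly on the $D$ coordinate circles $L_j\subset\mathbb T$. Put $V_j=y_j\one-\mathbf f_j$, so that $V_j\in Y$, and put $\ell_j(z)=\sum_{l\ne j}z_l$. Both $\ell_j(\one)$ and $\ell_j(V_j)=(D-1)y_j$ are positive.

We claim that for $\vartheta$ near a nonzero point of $L_j$,
\begin{equation}\label{eq:nonvanish}
P(i\vartheta+\sigma\one+\lambda V_j)\ne0\qquad\text{for all small }\sigma,\lambda\ge0\text{ that are not both zero.}
\end{equation}
At such a point of $L_j$ we have $\partial P/\partial z_j=0$. The other partial derivatives are equal by symmetry. They are nonzero, because $P$ is affine in $e^{-z_l}$ and, by Lemma~\ref{lem:zeros}(a), does not vanish identically in that variable. Hence $dP$ is a nonzero multiple of $\ell_j$.

Fix $l\ne j$ and write the zero set locally as $z_l=g(z')$. Lemma~\ref{lem:zeros}(a) gives $\Re g\le0$ at imaginary $z'$. For $\eta=\sigma\one+\lambda V_j$ it follows that
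\[
\Re g(i\vartheta'+\eta')\le\eta_l-\ell_j(\eta)+o(1)|\eta|,
\]
where $o(1)$ tends to zero as the neighborhood and $\eta$ shrink. Since $\ell_j(\eta)\ge c|\eta|$, the right side is less than $\eta_l$. This proves \eqref{eq:nonvanish}.

Let $\mathcal Z=\{t\one+\theta:|t|\le\tau_1,\ |\theta|\le R\}$, a cylinder embedded in $\mathbb T$. By \eqref{eq:regions}, its lateral side $|\theta|=R$ misses every $L_j$. Choose smooth functions $\chi_j:\mathbb T\to[0,1]$ equal to $1$ near $L_j\setminus\operatorname{int}\mathcal Z$. Choose them with disjoint supports that avoid the lateral side and lie in the neighborhoods where \eqref{eq:nonvanish} holds. Put $V=\sum\chi_jV_j$ and consider
\[
z=i\vartheta+\sigma\one+\lambda V(\vartheta).
\]

Fix a small $\sigma_0\in(0,\tau_1)$. Starting from $\sigma=\sigma_0$ and $\lambda=0$, first increase $\lambda$ to $\sigma_0$. Then, for $\vartheta\notin\operatorname{int}\mathcal Z$ only, decrease $\sigma$ to $0$. By \eqref{eq:nonvanish} this avoids the zeros of $P$. By compactness we may continue to decrease $\sigma$ to some $-\tau_0<0$. By compactness again, the whole deformation avoids the zeros of $Q(u,e^{-z})$ when $|u_i|\le1/C$. The branch of $Q^{-\beta}$ is carried along it.

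By Stokes' theorem, the integral in \eqref{eq:cauchy} is the sum of three parts.

\emph{The part outside $\mathcal Z$.} Here $\sigma=-\tau_0$. Since $r\cdot V=0$, we have $|e^{r\cdot z}|=e^{-\tau_0N}$. Cauchy's estimate in $u$ puts this part in the error term.

\emph{The wall swept out over the lateral side of $\mathcal Z$.} Here $V=0$, so the wall is fibered by open pieces of complex lines parallel to $\one$. The form $dz$ vanishes on it.

\emph{The part over $\mathcal Z$, together with the walls over its top and bottom.} This chain is fibered over the path
\[
\tau:\quad-\tau_0-i\tau_1\ \to\ \sigma_0-i\tau_1\ \to\ \sigma_0+i\tau_1\ \to\ -\tau_0+i\tau_1 .
\]
Each fiber lies in $\tau\one+(Y\otimes\C)$, where $e^{r\cdot z}=e^{N\tau}$. It is the ball defining $G(\tau,u)$, deformed by $V$ with its boundary fixed. On the vertical side, and on the horizontal sides near $\Re\tau=\sigma_0$, the fiber integral equals $G(\tau,u)$ by Stokes' theorem. Along each horizontal side it is holomorphic in $\tau$, so it equals the continuation of $G$ there. This part gives the main term.
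\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Choose $\ee$ so small that $C^{|s|}e^{-\tau_0N}\le e^{-\ee N}$ whenever $|s|\le\ee N$. We allow $C$ to increase, and $\ee$ to decrease, finitely many times.

\emph{Part (ii).} If $\gamma\in\{0,-1,-2,\dots\}$, then $1-2\gamma$ is a positive odd integer. Condition \eqref{eq:nonres} holds, and Lemma~\ref{lem:local} shows that $G$ is holomorphic in the whole disk $|\tau|<R/M$. In Lemma~\ref{lem:deform} we may replace $\mathcal C$ by the vertical segment $\Re\tau=-\tau_0$. On this segment $|G_s|=O(C^{|s|})$, and (ii) follows.

\emph{Part (i).} The same argument shows that the term $B$ contributes $O(e^{-\ee N})$. For the other term put
\[
A_s(\tau)=[u^s]\,A(\tau,\tau v)\prod_i(1-u_i)^{-\beta}.
\]
Write $A(\tau,w)=\sum_jA^{(j)}(\tau)w^j$, so that $|A^{(j)}|\le C^{1+|j|}$. In one variable,
\[
[u^s]\,v^j(1-u)^{-\beta}=\frac{(\beta)_s}{s!}\cdot\frac{s!}{(s-j)!\,(\beta)_j}\qquad(j\le s),
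\]
and the coefficient vanishes for $j>s$. The last factor has modulus at most $(Cs)^j/j!$. Summing over $j$ gives
\begin{equation}\label{eq:As}
\bigl|A_s(\tau)/b_s-A(0,0)\bigr|\le C(1+|s|)\,|\tau|\,e^{C|s||\tau|}\qquad(|\tau|\le\tau_1).
\end{equation}

Deform $\mathcal C$ to two vertical segments on $\Re\tau=-\tau_0$, joined by a Hankel loop. The loop follows both sides of the negative axis and the circle $|\tau|=1/N$. The segments contribute $O(e^{-\ee N})$. On the loop, $|e^{N\tau}|\le e^{2-N|\tau|}$. Take $C\ee\le1/2$. Then \eqref{eq:As} and Hankel's formula give
\[
\frac1{2\pi i}\int_{\mathcal C}e^{N\tau}\tau^{1-2\gamma}A_s(\tau)\,d\tau
=b_sN^{2\gamma-2}\left(\frac{A(0,0)}{\Gamma(2\gamma-1)}+O\Bigl(\frac{1+|s|}N\Bigr)\right).
\]
The exponentially small errors have been absorbed here, which is possible because $|b_s|\ge cN^{2-k}$. Now insert \eqref{eq:A0}, and use $E(r)=N^2E(y)$ and the duplication formula
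\[
\frac{\Gamma(\gamma-1/2)}{\Gamma(2\gamma-1)}=\frac{2^{2-2\gamma}\sqrt\pi}{\Gamma(\gamma)} .
\]
This gives (i) under assumption \eqref{eq:nonres}.

Finally, suppose that $\beta_0>0$ violates \eqref{eq:nonres}. For fixed $(s,r)$, divide $a_{s,r}$ by the prefactor in (i) and subtract $1/\Gamma(\gamma)$. The result is holomorphic in $\beta$ for $\Re\beta>0$. We have shown that it is $O((1+|s|)/N)$ uniformly on a small circle about $\beta_0$. By the maximum principle the same bound holds at $\beta_0$. \qed

\end{document}
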